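\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bN}{\mathbf N}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sI}{\mathcal I}
\newcommand{\sP}{\mathcal P}
\newcommand{\sY}{\mathcal Y}
\newcommand{\AT}{\mathsf A}
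\newcommand{\lt}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lq}{(\!(q)\!)}
\newcommand{\Qv}{Q^{\mathrm{vert}}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QDM}{QDM}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\spec}{Spec}

\title{Coulomb branches as endomorphism algebras of quantum D-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group and $\bN$ a representation of $G$. Chan, Chan and Lam showed that the quantized Coulomb branch algebra $\sA^\hbar_{G,\bN}$ acts on the equivariant quantum cohomology of varieties proper over $\bN$, commuting with the quantum connection. They characterized it, among rational shift operators, by the regularity of these operators and of their flavour deformations. For every pair $(G,\bN)$ we construct one connected smooth variety $X$ for which $\sA^\hbar_{G,\bN}$ is the \emph{entire} commutant of the quantum connection. No flavour symmetry is used, and the operators are not assumed to be shift operators. We also prove the classical counterpart: the Coulomb branch is the Hamiltonian reduction of the coisotropic scheme $\spec QH^\bullet_G(X)$.
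\end{abstract}
\maketitle

\section*{Introduction}
\subsection*{Background and the main results}

Fix a connected complex reductive group $G$, a maximal torus and a Borel subgroup $T\subset B\subset G$, and a representation $\bN$. Braverman, Finkelberg and Nakajima \cite{BFN} attach to $(G,\bN)$ a Poisson algebra $\sA_{G,\bN}$ and its quantization $\sA^\hbar_{G,\bN}$. The latter is a subalgebra of the algebra $\DD$ of difference operators on $\lt=\operatorname{Lie}T$ with rational coefficients.

Let $X$ be a smooth semiprojective $G$-variety with an equivariant proper morphism to $\bN$. Shift operators \cite{Seidel,OP,BMO,Iritani} give an action $\bbS$ of $\DD$ on its localized equivariant quantum cohomology. Chan, Chan and Lam proved that the elements of $\sA^\hbar_{G,\bN}$ act \emph{regularly}, that is, without localization \cite[Theorem 1]{CCL}. Their main theorem is a converse: $\sA^\hbar_{G,\bN}$ is the largest subspace of $\DD$ that acts regularly on all such $X$, provided that regularity is also imposed after deformation by flavour symmetries \cite[Theorem 3]{CCL}.

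This characterization takes the ambient algebra $\DD$ and its action as given, it uses flavour symmetries, and it involves more than one variety. We show that none of the three is needed. The quantum connection of a single variety determines the Coulomb branch.

\subsubsection*{Flat endomorphisms}
Write $\QDM_G(X)=H^\bullet_G(X)[\hbar][[q]]$ for the small quantum D-module, with $G$-equivariant Novikov variables, and $\nabla$ for its quantum connection. Let
\[
\sE(X)=\bigl\{\phi\in\End^\bullet_{\C[\hbar]}(H^\bullet_G(X)[\hbar])[[q]]\ :\ [\nabla_D,\phi]=0\text{ for all }D\in H^2_G(X)\bigr\}
\]
be the algebra of \emph{flat endomorphisms}. We impose no linearity, twisted or otherwise, over $H^\bullet_G(\mathrm{pt})$. By \cite[Theorem 1]{CCL}, $\bbS$ maps $\sA^\hbar_{G,\bN}$ to $\sE(X)$.

\begin{introthm}\label{T1}
For every $(G,\bN)$ there is an explicit connected smooth semiprojective $G$-variety $X=X_{G,\bN}$, equivariantly proper over $\bN$, such that
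\[
\bbS\colon\sA^\hbar_{G,\bN}\longrightarrow\sE(X)
\]
is an isomorphism of graded algebras. The same holds for the big quantum connection.
\end{introthm}

\subsubsection*{The classical limit}
For this $X$, the small quantum cohomology $QH^\bullet_G(X)$ is a quotient $\sP/\sI$ of the Poisson algebra $\sP=\Sym(H^2_G(X))[[q]]$. The latter is a completed ring of functions on the cotangent bundle of the equivariant K\"ahler torus. The ideal $\sI$ is closed under the bracket, so it acts on $\sP/\sI$ by derivations. The invariants form the \emph{Hamiltonian reduction} $QH^\bullet_G(X)^{\sI}$. The next result determines the image of the Seidel homomorphism $\Psi$ of \cite[Theorem 2]{CCL}.

\begin{introthm}\label{T2}
For $X=X_{G,\bN}$, the Seidel homomorphism is an isomorphism of Poisson algebras
\[
\Psi\colon\sA_{G,\bN}\xrightarrow{\ \sim\ }QH^\bullet_G(X)^{\sI}.
\]
\end{introthm}

\subsubsection*{Regularity without flavour symmetries}
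Theorem~\ref{T1} is the combination of two statements. The first says that membership in the Coulomb branch can be tested on one vector.

\begin{introthm}\label{T3}
Let $X=X_{G,\bN}$. An element $a\in\DD$ lies in $\sA^\hbar_{G,\bN}$ if and only if $\bbS(a)(1)\in\QDM_G(X)$. The same holds at $\hbar=0$ for $\sA_{G,\bN}$ and $\Psi$.
\end{introthm}

\begin{introcor}
$\sA^\hbar_{G,\bN}$ is the largest subspace of $\DD$ whose undeformed shift operators are regular on all smooth semiprojective $G$-varieties proper over $\bN$.
\end{introcor}

\subsubsection*{Rigidity}
The second statement applies to a wider class of varieties. Our standing assumptions on an \emph{$\bN$-variety} are listed in Section~\ref{s:shift}.

\begin{introthm}\label{T4}
Let $X$ be an $\bN$-variety such that
\begin{enumerate}
\item[(a)] $H^2_G(X)$ generates $H^\bullet_G(X)$ as a $\C$-algebra;
\item[(b)] the small quantum cohomology $QH^\bullet_T(X)$ is an integral domain;
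\item[(c)] some equivariant morphism $X\to G/B\times G/B$ takes a $T$-fixed point to $(B,w_0B)$, where $w_0$ is the longest element of the Weyl group.
\end{enumerate}
Then every element of $\sE(X)$ is the restriction of $\bbS(a)$ for a unique $a\in\DD$.
\end{introthm}

The choice of variety matters. Section~\ref{s:examples} shows that neither (b) nor (c) can be omitted, and that the varieties $G/B$, $\bN$ and $G/B\times\bN$ do not suffice for the Corollary. We do not classify all the varieties for which $\bbS$ is an isomorphism.

\subsection*{The construction of $X_{G,\bN}$}
Suppose first that $G$ is semisimple. Let $V\subset\bN$ be the sum of the weight spaces that are positive on a generic dominant coweight. If $\dim V\geq2$, then
\[
X_{G,\bN}=\Bl_{G/B}(G\times_BV)\times G/B,
\]
where the vector bundle $G\times_BV$ is blown up along its zero section. In general, we split $\bN$ into two summands by a central cocharacter and take a product of two such blow-ups. A small modification is needed for bundles of rank one.

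Each ingredient has its own role. On $G\times_BV$, the poles that a weight of $\bN$ contributes to the shift operators are not cancelled by zeros from opposite weights. The exceptional divisor takes over the role of the dilation parameter and makes the quantum cohomology an integral domain. Finally, at a point over $(B,w_0B)$ the two flag varieties bound the possible shifts from opposite sides, so a flat endomorphism involves only finitely many of them.

\subsection*{Relations with other constructions}
\subsubsection*{Descriptions with a mass parameter}
Teleman \cite{Teleman} obtained the mass-deformed Coulomb branch by gluing two copies of the pure gauge one. Gonz\'alez, Mak and Pomerleano \cite{GMP} interpreted this as the condition of preserving quantum cohomology inside the symplectic cohomology of $\bN$. The mass can be omitted for gluable representations \cite{GW,CCL}. For coadjoint matter with a mass, \cite{CCCL} identifies the Coulomb branch with a ring of Weyl invariants in the quantum cohomology of $T^*(G/B)$. The work closest to ours is \cite{CCL}. We use its construction of $\bbS$, and its idea of combining the coproduct with the K\"unneth formula. We do not use its characterization theorem.

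\subsubsection*{Descriptions in codimension one}
The reduction to height one primes of $\C[\lt]$ goes back to \cite[\S5]{BFN}. Webster \cite{Webster} refined it to a description by blow-ups and valuations that needs no mass, and Klyuev \cite{Klyuev} studied quantized Coulomb branches through residue conditions. These descriptions are algebraic. Section~\ref{s:reg} follows the same strategy, with the conditions supplied by Gromov--Witten theory.

\subsubsection*{Quantum cohomology}
Viewing the spectrum of quantum cohomology inside a cotangent bundle is due to Givental and Kim \cite{GK}. When $G$ is a torus, Theorem~\ref{T2} is analogous to the hypertoric presentation in \cite[\S4]{BFN}. Leading terms of Seidel elements were exploited by McDuff and Tolman \cite{MT}. Trading an equivariant parameter for an exceptional divisor is suggested by Iritani's Fourier analysis of blow-ups \cite{Blowups}, although we use none of its results.

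\subsection*{Structure of the paper}
Sections~\ref{s:coulomb} and~\ref{s:shift} collect what we need from \cite{BFN,CCL}. Section~\ref{s:def} defines $X_{G,\bN}$ and computes the leading terms of its Seidel elements. Section~\ref{s:irr} verifies hypothesis (b), and Section~\ref{s:reg} proves Theorem~\ref{T3}. Theorems~\ref{T4} and~\ref{T1} are proved in Section~\ref{s:flat}, and Theorem~\ref{T2} in Section~\ref{s:classical}. Section~\ref{s:examples} contains examples.

\subsubsection*{Conventions}
Cohomology has complex coefficients, and $H_2$ is ordinary homology. Quantum cohomology is small unless stated otherwise. Weights are counted with multiplicity. We assume $G\neq1$, since otherwise $X_{G,\bN}$ is a point and Theorems~\ref{T1}--\ref{T3} are trivial.

\section{Coulomb branches}\label{s:coulomb}
\subsubsection*{Lie-theoretic notations}
Let $W$ be the Weyl group, $\Lambda$ the coweight lattice, and $2\rho$ the sum of the positive roots. Put $R=\C[\lt]$, and let $K$ and $K^\hbar$ be the fraction fields of $R$ and $R[\hbar]$. For $\lambda\in\Lambda$, let $\Phi_\lambda$ be the automorphism of $K^\hbar$ that fixes $\hbar$ and sends a character $\chi$ to $\chi+\langle\chi,\lambda\rangle\hbar$. Then
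\[
\DD=\bigoplus_{\lambda\in\Lambda}K^\hbar t^\lambda,\qquad t^\lambda f=\Phi_\lambda(f)t^\lambda,\qquad t^\lambda t^\mu=t^{\lambda+\mu}.
\]
Its classical version is the group algebra $K[\Lambda]$. We set
\[
\ell(\lambda)=\sum_{\alpha>0}|\langle\alpha,\lambda\rangle|,\qquad
\delta_\lambda=\prod_{\alpha>0}(-\alpha)^{-\langle\alpha,\lambda\rangle},\qquad
\eu_\lambda(\bN)=\prod_{\eta:\,\langle\eta,\lambda\rangle<0}\eta^{-\langle\eta,\lambda\rangle},
\]
where $\eta$ runs over the weights of $\bN$. Note that $\langle2\rho,\lambda\rangle\geq-\ell(\lambda)$, with equality exactly when $\lambda$ is antidominant.

A class $f\in H^\bullet_T(G/B)$ is identified with the tuple $(f_w)_{w\in W}$ of its restrictions to the fixed points. The class $p_\chi=c_1^G(G\times_B\C_\chi)$ is $(w\chi)_w$, and $-p_\chi$ is nef when $\chi$ is dominant.

\subsubsection*{The BFN algebras}
We write $\AT^\hbar_\bN=R\otimes_{R^W}\sA^\hbar_{G,\bN}\subset\DD$ and $\AT_\bN=R\otimes_{R^W}\sA_{G,\bN}\subset K[\Lambda]$. Their $W$-invariants are $\sA^\hbar_{G,\bN}$ and $\sA_{G,\bN}$. A subscript $\fp$ denotes localization at a prime $\fp\subset R$.

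\begin{prop}[\cite{BFN,CCL}]\label{p:bfn}
\leavevmode
\begin{enumerate}
\item $\AT^\hbar_\bN$ has a homogeneous $R[\hbar]$-basis $\{b_\lambda\}$ which is a $K^\hbar$-basis of $\DD$. At $\hbar=0$ it specializes to an $R$-basis of $\AT_\bN$ which is a $K$-basis of $K[\Lambda]$.
\item The elements $r_\lambda=\eu_\lambda(\bN)t^\lambda$ lie in $\AT_\bN$. They form a basis of $\AT_{\bN,\fp}$ if $\fp$ contains no root. If $\fp$ contains no nonzero weight of $\bN'$, then $\AT_{\bN\oplus\bN',\fp}=\AT_{\bN,\fp}$.
\item Let $\mu$ be antidominant, with stabilizer $W_\mu$. Let $f\in H^\bullet_T(G/B)$ be such that $f_w$ depends only on $wW_\mu$. Then $\AT_\bN$ contains an element
\[
\sum_{w\in W/W_\mu}f_w\,w\Bigl(\frac{\eu_\mu(\bN)}{\delta_\mu}\Bigr)t^{w\mu}+\sum_{\ell(\lambda)<\ell(\mu)}a_\lambda t^\lambda .
\]
\item The $K$-linear map $\Delta_*(t^\lambda)=t^\lambda\otimes t^\lambda$ restricts to a split injection of $R$-modules $\AT_\bN\to\AT_\bN\otimes_R\AT_{\mathbf 0}$.
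\end{enumerate}
\end{prop}

\begin{proof}
We indicate the sources. The basis in (1) is that of \cite[\S1]{CCL}, indexed by the Iwahori orbits in the affine Grassmannian. It is triangular with respect to the $t^\lambda$. At $\hbar=0$ the diagonal entries are $\eu_\lambda(\bN)$ divided by products of roots. The element $r_\lambda$ is the class of the fibre of the BFN space over $t^\lambda$, and $\AT_{\bN\oplus\bN'}\subset\AT_\bN$. So (2) follows by comparing diagonal entries.

The elements in (3) are $R$-linear combinations of the dressed monopole operators of \cite[\S6]{BFN}. Here $\ell(\mu)$ is the dimension of the $G[[t]]$-orbit of $t^\mu$, and $\delta_\mu$ is the Euler class of its tangent space at $t^\mu$. The map in (4) is the coaction of \cite[\S5.4]{CCL}. It is split by $\AT_{\mathbf 0}\to R$, $t^\lambda\mapsto1$, which is the pushforward to a point.
\end{proof}

\section{Quantum cohomology and shift operators}\label{s:shift}
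\subsubsection*{Assumptions on the space}
An \emph{$\bN$-variety} is a connected smooth semiprojective $G$-variety $X$ with an equivariant proper morphism to $\bN$. As in \cite[\S3.1]{CCL}, it carries a commuting $\C^\times$-action that contracts its affinization to a point. We also require $L_X=H_2^G(X;\Z)$ to be torsion-free. Such an $X$ is equivariantly formal. Hence $H^\bullet_T(X)=R\otimes_{R^W}H^\bullet_G(X)$ is free over $R$ and embeds in $H^\bullet_T(X^T)$.

\subsubsection*{Novikov variables and the quantum connection}
Let $\Eff\subset L_X$ be the monoid of effective classes. Only finitely many of them have bounded degree with respect to an ample class. For a vector space $A$, let $A\Lq$ consist of the series $\sum a_\beta q^\beta$ supported in $\Xi+\Eff$ for some finite $\Xi\subset L_X$. It is a domain when $A$ is. If $A$ is graded, $A[[q]]\subset A\Lq$ is the span of the homogeneous series, where $\deg q^\beta=2\langle c_1^G(X),\beta\rangle$. We use these variables for both $QH^\bullet_G(X)$ and $QH^\bullet_T(X)$.

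For $D\in H^2_G(X)$, put $\partial_Dq^\beta=\langle D,\beta\rangle q^\beta$ and $\nabla_D=\hbar\partial_D-D\star$. This is $\hbar$ times the operator in \cite{CCL}. The fundamental solution is a series $\MM=\mathrm{id}+\sum_{0\neq\beta\in\Eff}\MM_\beta q^\beta$ of $K^\hbar$-linear endomorphisms of $K^\hbar\otimes_RH^\bullet_T(X)$ satisfying
\[
\nabla_D\circ\MM=\MM\circ(\hbar\partial_D-D\cup).
\]

\subsubsection*{Shift operators}
For $x\in X^T$, define $\beta_{\lambda,x}\in L_X$ by $\langle D,\beta_{\lambda,x}\rangle=-\langle D|_x,\lambda\rangle$. Set
\[
g(u,n)=\frac{\prod_{c\leq0}(u-c\hbar)}{\prod_{c\leq n}(u-c\hbar)},\qquad
\Delta_\lambda(E)=\prod_u g\bigl(u,-\langle\chi_u,\lambda\rangle\bigr).
\]
Here $E$ is an equivariant bundle on a space with trivial $T$-action, and $u$ runs over its equivariant Chern roots, of weight $\chi_u$. Define $\mathsf S_\lambda$ by its restriction to each fixed component $F\ni x$:
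\begin{equation}\label{e:S}
(\mathsf S_\lambda\gamma)|_F=q^{\beta_{\lambda,x}}\Delta_\lambda(N_{F/X})\,\Phi_\lambda(\gamma|_F).
\end{equation}

\begin{thm}[{\cite[Theorems 1 and 2, \S\S5.2--5.4]{CCL}}]\label{t:ccl}
Let $X$ be an $\bN$-variety.
\begin{enumerate}
\item The shift operators are $\bbS_\lambda=\MM\circ\mathsf S_\lambda\circ\MM^{-1}$. The map $\bbS(\sum a_\lambda t^\lambda)=\sum a_\lambda\bbS_\lambda$ is a $W$-equivariant action of $\DD$ commuting with $\nabla$.
\item It restricts to a graded homomorphism $\sA^\hbar_{G,\bN}\to\sE(X)$.
\item $\Psi(t^\lambda)=\bbS_\lambda(1)|_{\hbar=0}$ defines a $K$-algebra homomorphism $K[\Lambda]\to K\otimes_RQH^\bullet_T(X)$, which takes $\sA_{G,\bN}$ into $QH^\bullet_G(X)$.
\item For a product, $\Psi_{X_1\times X_2}(t^\lambda)=\Psi_{X_1}(t^\lambda)\otimes\Psi_{X_2}(t^\lambda)$.
\end{enumerate}
\end{thm}

The operator $\bbS_\lambda$ counts sections of an $X$-bundle over $\PP^1$ that depends only on the $\C^\times$-action $\lambda$. It is therefore compatible with specializing the equivariant parameters along a homomorphism of tori through which $\lambda$ factors.

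\section{Test varieties I: definition}\label{s:def}
\subsection{The fibres}
For a vector space $V$ of dimension $r$, let
\[
Y(V)=\begin{cases}\mathrm{pt}&r=0,\\ \Bl_{(0,0)}(V\times\PP^1)&r=1,\\ \Bl_0V&r\geq2.\end{cases}
\]
This is a $GL(V)$-variety, projective over $V$; the action on $\PP^1$ is trivial. Its anticanonical class is ample relative to $V$.

Let $v_1,\dots,v_r$ be the weights on $V$ of a maximal torus $\mathbb T\subset GL(V)$. Let $-h$ be the class of the exceptional divisor, and for $r=1$ let $z$ be the pullback of the point class of $\PP^1$. For $\beta\in H_2^{\mathbb T}(Y(V);\Z)$ we write
\[
q^\beta=q^\lambda y^{\langle h,\beta\rangle}y'^{\langle z,\beta\rangle},\qquad\text{where }\lambda_j=-\langle v_j,\beta\rangle .
\]
Throughout, $z$ and $y'$ are to be omitted unless $r=1$, and $h$ and $y$ are to be omitted if $r=0$. Put $\sY_0=\C$ and
\begin{equation}\label{e:Y}
\begin{aligned}
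\sY_1&=\C[v_1,h,z,y^{\pm1},y'^{\pm1}]\big/\bigl((h+v_1)(z+h)+yh,\ z(z+h)-y'\bigr),\\
\sY_r&=\C[v,h,y^{\pm1}]\big/\bigl(\textstyle\prod_j(h+v_j)+yh\bigr)\qquad(r\geq2).
\end{aligned}
\end{equation}

\begin{lem}\label{l:fibre}
We have $(H^\bullet_{\mathbb T}(Y(V))[y^{\pm1},y'^{\pm1}],\star)=\sY_r$ and $\Psi(t^\lambda)=q^\lambda\prod_j(h+v_j)^{\lambda_j}$.
\end{lem}

\begin{proof}
This is a standard toric calculation (cf.\ \cite{MT,Iritani}). Let $r\geq1$. The toric divisors $D_i$ of $Y(V)$ are $h+v_j$ and $-h$, together with $z+h$ and $z$ if $r=1$. We work with the full torus and then specialize to $\mathbb T$. Consider
\[
I=\sum_{\beta\in H_2(Y(V);\Z)}q^\beta\prod_ig(D_i,\langle D_i,\beta\rangle),
\]
whose non-effective terms vanish. The mirror theorem for semiprojective toric manifolds \cite[Theorem 1.1]{Iritani} says that $\hbar I$ lies on Givental's cone. The $\beta$-term has order at least $\langle c_1,\beta\rangle+\#\{i:\langle D_i,\beta\rangle<0\}$ in $\hbar^{-1}$. This is at least $2$ for effective $\beta\neq0$, because the only such classes with $\langle c_1,\beta\rangle=1$ are $(-1)$-curves on surfaces. Hence $\MM^{-1}(1)=I$.

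Let $n_i$ be the ray generator of $D_i$, and define an equivariant class $\beta_i$ by $\langle D_k,\beta_i\rangle=-\delta_{ik}$. We have $g(u,m)g(u-m\hbar,n)=g(u,m+n)$ and $g(u,n-1)=(u-n\hbar)g(u,n)$. With \eqref{e:S}, these give $\mathsf S_{n_i}I=q^{\beta_i}(D_i-\hbar\partial_{D_i})I$. Thus $\Psi(t^{n_i})=q^{\beta_i}D_i$.

Since $\Psi$ is multiplicative, we obtain the formula for $\Psi(t^\lambda)$, and also the Batyrev relations $\prod_iD_i^{\langle D_i,\beta\rangle}=q^\beta$. Those attached to primitive collections deform the Stanley--Reisner relations, so they give a presentation. They are the relations in \eqref{e:Y} and, for $r=1$, the relation $-hz=y'y^{-1}(h+v_1)$, which follows from the other two.
\end{proof}

\subsection{The bundles}\label{ss:bundles}
Let $V$ be a $B$-stable subspace of a representation $\bN'$ of $G$, with all its weights $\nu_1,\dots,\nu_r$ nonzero. Then
\[
X_V=G\times_BY(V)
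\]
is an $\bN'$-variety, with the conical action given by dilation of $V$. The algebra $H^\bullet_G(X_V)=H^\bullet_T(Y(V))$ is generated by the $p_\chi$, $h$ and $z$. We write Novikov monomials as $q^\beta=q^\mu y^{\langle h,\beta\rangle}y'^{\langle z,\beta\rangle}$, where $\mu\in\Lambda$ is given by $\langle\chi,\mu\rangle=-\langle p_\chi,\beta\rangle$. The \emph{base degree} of $\beta$ is
\[
d(\beta)=\langle-p_{2\rho},\beta\rangle=\langle2\rho,\mu\rangle .
\]
It is nonnegative on curves, and zero exactly on the curves in fibres of $X_V\to G/B$.

Let $\widehat Q$ be the space of series in $q$ over $K\otimes_RH^\bullet_T(X_V)$ that have finitely many terms of base degree at most $k$, for each $k$. It contains $K\otimes_RQH^\bullet_T(X_V)$. Indeed, $c_1^G(X_V)$ is bounded above on the support of a homogeneous series, and $c_1^G(X_V)-Cp_{2\rho}$ is ample for $C\gg0$. In particular $\widehat Q$ is a ring under $\star$, filtered by base degree. For $\gamma\neq0$, let $\ini(\gamma)$ be its part of lowest base degree.

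The parts of $\star$ and $\MM$ of base degree zero count genus zero curves in fibres. They are $H^\bullet_T(G/B)$-linear, and on the fibre $Y_w$ over $wB$ they restrict to the product and the fundamental solution of $Y_w$. By Lemma~\ref{l:fibre} and the Leray--Hirsch theorem, initial terms of elements of $QH^\bullet_T(X_V)$ therefore lie in the ring
\[
\Qv=\bigl(H^\bullet_T(G/B)\otimes_{\C[v]}\sY_r\bigr)[q^\Lambda],\qquad v_j\mapsto p_{\nu_j}.
\]
The associated graded ring of $\widehat Q$ is $K\otimes_R\Qv=\prod_wQ_w$, where $Q_w=(K\otimes_{\C[v]}\sY_r)[q^\Lambda]$ with $v_j\mapsto w\nu_j$. We denote the corresponding idempotents by $\one_w$.

As the $\nu_j$ are nonzero, the relations \eqref{e:Y} have no solution with $h=0$, so $h$ is a unit in $Q_w$. Solving them for $y$ and $y'$ exhibits $Q_w$ as a localization of $K[h,z][q^\Lambda]$. Hence
\begin{equation}\label{e:embed}
Q_w\subset K(h,z)[q^\Lambda]
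\end{equation}
is a domain. The elements $h+w\nu_j$ divide $yh$, so they are units in it.

\begin{lem}\label{l:initial}
There are orthogonal idempotents $e_w\in\widehat Q$, supported in $\Eff$, with $\sum_we_w=1$ and $\ini(e_w)=\one_w$. They have the following properties for each $\lambda\in\Lambda$.
\begin{enumerate}
\item With $\mu=w^{-1}\lambda$,
\[
\ini\bigl(e_w\star\Psi(t^\lambda)\bigr)=q^\mu\,w(\delta_\mu)\prod_j(h+w\nu_j)^{\langle\nu_j,\mu\rangle}\,\one_w .
\]
\item There are $c\in\Z$ and a nonlocalized class $S\in QH^\bullet_T(X_V)$ such that, for all $w$, $\ini(e_w\star S)$ is given by the same formula with exponents $\langle\nu_j,\mu\rangle+c$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the usual block diagonalization of a formal connection. The projector $\Pi=\MM\one_w\MM^{-1}$ commutes with $\nabla$. Decompose it by base degree as $\sum_{k\geq0}\Pi_k$, so that $\Pi_0=\one_w$. For $D=-p_{2\rho}$, write in the same way $D\star=(D\cup)+\sum_{j>0}D_j$. Flatness and $\Pi^2=\Pi$ give, for $k>0$,
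\[
k\hbar\,\Pi_k-[D\cup,\Pi_k]=\sum_{j>0}[D_j,\Pi_{k-j}],\qquad
\Pi_k-\one_w\Pi_k-\Pi_k\one_w=\sum_{0<j<k}\Pi_j\Pi_{k-j}.
\]
For $u\neq u'$, the first equation determines $\one_u\Pi_k\one_{u'}$ after division by $k\hbar+2u\rho-2u'\rho$. The second determines $\one_u\Pi_k\one_u$ with no division. By induction, each $\Pi_k$ has finitely many terms and no pole along $\hbar=0$.

The limit $\Pi|_{\hbar=0}$ commutes with quantum multiplication by $H^2_G(X_V)$. These classes generate $QH^\bullet_T(X_V)$ over $R[[q]]$, so the limit is multiplication by $e_w:=\Pi(1)|_{\hbar=0}$. The projectors for different $w$ are orthogonal with sum $\mathrm{id}$, which gives the first assertion.

Next, $\Pi\circ\bbS_\lambda=\MM\one_w\mathsf S_\lambda\MM^{-1}$. At the fixed points $x\in Y_w$ we have $d(\beta_{\lambda,x})=\langle2\rho,\mu\rangle$. The normal bundle of $Y_w$ is constant with fibre $T_{wB}(G/B)$. So the part of $\Pi\circ\bbS_\lambda$ of lowest base degree is $\Delta_\lambda(T_{wB}(G/B))$ times the shift operator of $Y_w$. The first factor equals $w(\delta_\mu)$ at $\hbar=0$, and (1) follows from Lemma~\ref{l:fibre}.

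For (2), apply (1) to $G\times\C^\times$, where $\C^\times$ dilates $\bN'$. Choose $c$ so that the coweight $(\lambda,c)$ is nonnegative on all weights of $\bN'$. Then $t^{(\lambda,c)}=r_{(\lambda,c)}$, so $\Psi(t^{(\lambda,c)})$ has no denominators by Theorem~\ref{t:ccl}(3). Let $S$ be obtained from it by removing the factor $q^{(0,c)}$ and setting the dilation parameter to zero. The denominators in the recursion above do not involve this parameter, so the idempotents specialize to the $e_w$. The initial terms specialize to the stated nonzero expressions.
\end{proof}

The associated graded ring of $e_w\star\widehat Q$ is the domain $Q_w$. Hence $e_w\star\widehat Q$ is a domain, and $\ini$ is multiplicative on it.

\subsection{The variety $X_{G,\bN}$}\label{ss:X}
Choose a central cocharacter $\zeta$ of $G$ that pairs nontrivially with each weight of $\bN$ outside the $\Q$-span of the roots. Choose a strictly dominant $\sigma$ in the coroot lattice that pairs nontrivially with each nonzero weight inside this span. For a torus, $\sigma=0$. With superscripts denoting sums of weight spaces, put
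\[
\bN_1=\bN^{\zeta\geq0},\qquad V_1=\bN^{\zeta>0}\oplus(\bN^{\zeta=0})^{\sigma>0},\qquad \bN_2=V_2=\bN^{\zeta<0}.
\]
Then $\bN=\bN_1\oplus\bN_2$ as representations of $G$. Each $V_i\subset\bN_i$ is $B$-stable and has no zero weight.

\begin{df}
Let $X_i=X_{V_i}$ and $X_{G,\bN}=X_1\times X_2$, with the diagonal action.
\end{df}

The Borel construction of $X_{G,\bN}$ has torsion-free homology, concentrated in even degrees. So $X=X_{G,\bN}$ is an $\bN$-variety, and by the K\"unneth formula $L_X\subset L_{X_1}\times L_{X_2}$. It satisfies hypotheses (a) and (c) of Theorem~\ref{T4}.

\begin{lem}\label{l:weights}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item For a positive root $\alpha$, the weights of $V_i$ in $\Q\alpha$ are the weights of $\bN_i$ in $\Q_{>0}\alpha$.
\item Let $\eta$ be a nonzero weight of $\bN_i$. There are $w\in W$ and $\lambda_0\in\Lambda$ such that $w^{-1}\lambda_0$ is strictly antidominant, $\langle\eta,\lambda_0\rangle<0$, and the weights of $wV_i$ in $\Q\eta$ are the weights of $\bN_i$ in $\Q_{>0}\eta$.
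\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\langle\alpha,\zeta\rangle=0$ and $\langle\alpha,\sigma\rangle>0$. In (2), suppose first that $\langle\eta,\zeta\rangle\neq0$. Then the last condition holds for every $w$, and any regular $\lambda_0$ with $\langle\eta,\lambda_0\rangle<0$ will do. Otherwise $i=1$ and $\langle\eta,\sigma\rangle\neq0$. Since $\sum_ww\sigma=0$, some $w$ has $\langle\eta,w\sigma\rangle>0$. Take $\lambda_0=-w\sigma$.
\end{proof}

\section{Test varieties II: irreducibility}\label{s:irr}
The coefficients of $e_w$ have denominators. We now show that no class with a common denominator can vanish on one factor of $\widehat Q$ without vanishing on all of them.

\begin{lem}\label{l:irr}
For $X_V$ as in Section~\ref{ss:bundles} and any $w\in W$, multiplication by $e_w$ is injective on $K\otimes_RQH^\bullet_T(X_V)$.
\end{lem}

\begin{proof}
Let $0\neq\gamma\in QH^\bullet_T(X_V)$. Choose $\lambda$ such that $w^{-1}\lambda$ is strictly antidominant and the numbers $\langle2\rho,u^{-1}\lambda\rangle$, $u\in W$, are distinct. Among the $u$ with $e_u\star\gamma\neq0$, take the one for which this number is least. Put $\mu=u^{-1}\lambda$.

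Let $S$ be as in Lemma~\ref{l:initial}(2). For $n\gg0$, the initial term of $S^{\star n}\star\gamma$ comes from the factor $u$ alone. It is
\[
\Bigl(q^\mu\,u(\delta_\mu)\prod_j(h+u\nu_j)^{\langle\nu_j,\mu\rangle+c}\Bigr)^n\ini(e_u\star\gamma),
\]
and it lies in $\Qv$.

Fix $\alpha>0$. Extend the order of vanishing along $u\alpha=0$ from $K$ to the Gauss valuation on $K(h,z)[q^\Lambda]$. The elements $h$, $z$, $h+u\nu_j$, $y$ and $y'$ have valuation zero. So the valuation is nonnegative on the image of $\Qv$ under \eqref{e:embed}. On the displayed element it equals $-n\langle\alpha,\mu\rangle$ plus a constant. Letting $n\to\infty$ gives $\langle\alpha,\mu\rangle\leq0$. Thus $u^{-1}\lambda$ is antidominant, and $u=w$.
\end{proof}

For $X=X_1\times X_2$, define $\widehat Q$ and initial terms using the sum of the two base degrees. Let
\[
e=e_1\otimes e_{w_0}\in\widehat Q
\]
be the idempotent attached to $(1,w_0)\in W\times W$. Let $\FF$ be the field of rational functions over $K$ in those of the variables $h_1,z_1,h_2,z_2$ that occur. By \eqref{e:embed}, the associated graded ring of $e\star\widehat Q$ embeds in $\FF[q_1^\Lambda,q_2^\Lambda]$. So $e\star\widehat Q$ is a domain.

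\begin{prop}\label{p:irr}
For $X=X_{G,\bN}$, multiplication by $e$ is injective on $K\otimes_RQH^\bullet_T(X)$. In particular, $QH^\bullet_T(X)$ is an integral domain.
\end{prop}

\begin{proof}
Let $0\neq\gamma\in QH^\bullet_T(X)$. Expand it in the Novikov monomials of $X_2$ and a homogeneous basis of $H^\bullet_T(X_2)$. The coefficients lie in $QH^\bullet_T(X_1)$, so $\gamma'=(e_1\otimes1)\star\gamma$ is nonzero by Lemma~\ref{l:irr}.

Now expand $\gamma'$ in the same way with respect to $X_1$. Since $e_1$ is supported in $\Eff$, each coefficient of $\gamma'$ is a finite $K$-linear combination of coefficients of $\gamma$. It therefore lies in $K\otimes_RQH^\bullet_T(X_2)$. Lemma~\ref{l:irr} applies again and gives $e\star\gamma=(1\otimes e_{w_0})\star\gamma'\neq0$.
\end{proof}

\section{Test varieties III: regularity}\label{s:reg}
In this section $\fp=(\varpi)$ is a height one prime of $R$, with residue field $\kappa$. A series is \emph{regular at $\fp$} if its coefficients lie in $H^\bullet_T(X)_\fp$.

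\begin{df}
An $\bN$-variety $X$ \emph{detects $\bN$ at $\fp$} if every $a\in K[\Lambda]$ with $\Psi(a)$ regular at $\fp$ belongs to $\AT_{\bN,\fp}$.
\end{df}

Since $R_\fp$ is a discrete valuation ring, this is equivalent to the injectivity of the reduction
\[
\overline\Psi\colon\kappa\otimes_R\AT_\bN\longrightarrow(\kappa\otimes_RH^\bullet_T(X))\Lq .
\]

\begin{lem}\label{l:lead}
Let $X=X_V$, and let $a=\sum a_\lambda t^\lambda\in K[\Lambda]$ be such that $\Psi(a)$ is regular at $\fp$. Let $\mu$ be antidominant, with $\ell(\mu)\geq\ell(\lambda)$ whenever $a_\lambda\neq0$. Then $H^\bullet_T(G/B)_\fp$ contains both tuples
\[
\bigl(a_{w\mu}\,w(\delta_\mu)\bigr)_w\qquad\text{and}\qquad
\Bigl(a_{w\mu}\,w\bigl(\delta_\mu\textstyle\prod_j\nu_j^{\langle\nu_j,\mu\rangle}\bigr)\Bigr)_w .
\]
\end{lem}

\begin{proof}
Write $\Psi(a)=\sum_{w,\lambda}a_\lambda\,e_w\star\Psi(t^\lambda)$. By Lemma~\ref{l:initial}(1), every summand starts in base degree at least $-\ell(\mu)=\langle2\rho,\mu\rangle$. So only initial terms contribute to the coefficient of $q^\mu$, which is
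\begin{equation}\label{e:coef}
\sum_wa_{w\mu}\,w(\delta_\mu)\prod_j(h+w\nu_j)^{\langle\nu_j,\mu\rangle}\one_w\ \in\ H^\bullet_T(G/B)_\fp\otimes_{\C[v]}\sY_r .
\end{equation}
This finishes the proof if $r=0$.

For $r\geq1$, define two $\C[v]$-algebra homomorphisms $\theta_1,\theta_2\colon\sY_r\to\C[v](\!(s)\!)$. The first sends $h$ to $s^{-1}$ and $y$ to $-s\prod_j(s^{-1}+v_j)$. The second sends $y$ to $s^{-1}$, and $h$ to the unique solution in $s\,\C[v][[s]]$ of $h=-s\prod_j(h+v_j)$. By uniqueness, this solution vanishes when any $v_j$ does. If $r=1$, both maps send $z$ and $y'$ to $1-\theta_k(h)$. The relations \eqref{e:Y} hold, and the images of $y$ and $y'$ are units. Moreover,
\[
\theta_1(h+v_j)\in s^{-1}\bigl(1+s\,\C[v][[s]]\bigr),\qquad\theta_2(h+v_j)\in v_j\bigl(1+s\,\C[v][[s]]\bigr).
\]
Applying $\theta_1$ and $\theta_2$ to \eqref{e:coef} gives two elements of $H^\bullet_T(G/B)_\fp(\!(s)\!)$. The required tuples are the coefficient of $s^{-\sum_j\langle\nu_j,\mu\rangle}$ in the first and the constant term of the second.
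\end{proof}

\begin{prop}\label{p:factor}
For $i=1,2$, the variety $X_i$ detects $\bN_i$ at every $\fp$.
\end{prop}

\begin{proof}
\emph{Case 1: $\fp$ is generated by a root.} Let $a\neq0$ with $\Psi(a)$ regular at $\fp$. We use induction on the maximum $\ell$ of $\ell(\lambda)$ over the support of $a$. For antidominant $\mu$ with $\ell(\mu)=\ell$, put
\[
f_w=a_{w\mu}\,w\bigl(\delta_\mu/\eu_\mu(\bN_i)\bigr),\qquad U=\eu_\mu(\bN_i)\prod_j\nu_j^{\langle\nu_j,\mu\rangle}.
\]
Lemma~\ref{l:lead} gives $(f_w\,w(U))_w\in H^\bullet_T(G/B)_\fp$.

By Lemma~\ref{l:weights}(1) and the antidominance of $\mu$, the factors of $U$ that are proportional to roots cancel. So $U$ is a product of integer powers of characters $\eta$ not proportional to any root. For such $\eta$, the class $p_\eta$ is a unit in $H^\bullet_T(G/B)_\fp$, because $\prod_w(p_\eta-w\eta)=0$ and $\prod_ww\eta\notin\fp$. Hence $(f_w)_w\in H^\bullet_T(G/B)_\fp$.

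Clearly $f_w$ depends only on $wW_\mu$. By Proposition~\ref{p:bfn}(3), we can subtract from $a$ an element of $\AT_{\bN_i,\fp}$ that removes all terms with $\ell(\lambda)=\ell$. The image of the difference is still regular at $\fp$, and the induction proceeds.

\emph{Case 2: $\fp$ contains no root.} Now every $w(\delta_\mu)$ is a unit in $R_\fp$, and the $r_\lambda$ form a basis of $\AT_{\bN_i,\fp}$. Suppose that $\overline\Psi$ has a nonzero kernel. Then there is a nonempty sum $a=\sum c_\lambda r_\lambda$, with all $c_\lambda\in R_\fp^\times$, such that $\Psi(a/\varpi)$ is regular at $\fp$. Take $\lambda$ in its support with $\ell(\lambda)$ maximal, and $w$ with $w^{-1}\lambda$ antidominant. The $w$-entries of the tuples in Lemma~\ref{l:lead} show that
\begin{equation}\label{e:two}
\eu_\lambda(\bN_i)\in\fp R_\fp\qquad\text{and}\qquad\eu_\lambda(\bN_i)\prod_j(w\nu_j)^{\langle w\nu_j,\lambda\rangle}\in\fp R_\fp .
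\end{equation}
The first statement implies that $\fp=(\eta)$ for a character $\eta$. Choose the sign of $\eta$ so that $\langle\eta,\lambda\rangle\leq0$. The same statement then shows that a positive multiple of $\eta$ is a weight of $\bN_i$, so we may assume that $\eta$ itself is one.

Let $w'$ and $\lambda_0$ be given by Lemma~\ref{l:weights}(2) for $\eta$. For each $\lambda'$, the product $r_{n\lambda_0}r_{\lambda'}$ is a polynomial multiple of $r_{\lambda'+n\lambda_0}$. The multiplier is a unit at $\fp$ if $\langle\eta,\lambda'\rangle\leq0$, in particular for $\lambda'=\lambda$. So $r_{n\lambda_0}a$ is again a nonzero element of the kernel. Replace $a$ by it, for $n\gg0$, and discard the terms with coefficient in $\fp R_\fp$.

Every $\lambda$ in the new support has $w'^{-1}\lambda$ antidominant and $\langle\eta,\lambda\rangle<0$. So \eqref{e:two} holds for some such $\lambda$, with $w=w'$. But by Lemma~\ref{l:weights}(2), the factors proportional to $\eta$ cancel in the second expression of \eqref{e:two}, which is therefore a unit. This is a contradiction.
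\end{proof}

\begin{prop}\label{p:product}
The variety $X_{G,\bN}$ detects $\bN$ at every $\fp$.
\end{prop}

\begin{proof}
We claim that $\Delta_*$ restricts to a split injection
\[
\AT_{\bN,\fp}\longrightarrow\AT_{\bN_1,\fp}\otimes_{R_\fp}\AT_{\bN_2,\fp}.
\]
If $\fp$ contains no root, this is clear, since $\Delta_*(r_\lambda)=r_\lambda\otimes r_\lambda$. If $\fp$ contains a root, it contains no weight of $\bN_2$. Then $\AT_{\bN,\fp}=\AT_{\bN_1,\fp}$ and $\AT_{\bN_2,\fp}=\AT_{\mathbf 0,\fp}$, and the claim is Proposition~\ref{p:bfn}(4).

By Theorem~\ref{t:ccl}(4), $\overline\Psi_X=(\overline\Psi_{X_1}\otimes\overline\Psi_{X_2})\circ\Delta_*$. The maps $\overline\Psi_{X_i}$ are injective over the field $\kappa$, and they take values in series in independent sets of variables. Hence their tensor product is injective, and so is $\overline\Psi_X$.
\end{proof}

\begin{thm}[= Theorem~\ref{T3}]\label{t:reg}
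Let $X=X_{G,\bN}$. The maps $a\mapsto\bbS(a)(1)$ on $\DD$ and $\Psi$ on $K[\Lambda]$ are injective. The preimages of $\QDM_G(X)$ and $QH^\bullet_G(X)$ under these maps are $\sA^\hbar_{G,\bN}$ and $\sA_{G,\bN}$, respectively.
\end{thm}

\begin{proof}
Fix finitely many of the $b_\lambda$. Expand the series $\bbS(b_\lambda)(1)$ in Novikov monomials and a homogeneous basis of $H^\bullet_T(X)$. This gives a matrix over $R[\hbar]$ with finitely many columns, whose maximal minors are homogeneous. By Proposition~\ref{p:product}, for each $\fp$ some maximal minor restricts at $\hbar=0$ to an element outside $\fp$. This proves both injectivity statements.

The maximal minors have no common factor. Indeed, a nonconstant common factor would be homogeneous, so its restriction to $\hbar=0$ would vanish at the origin and lie in some height one prime of $R$.

Now let $a=\sum c_\lambda b_\lambda$, with $c_\lambda\in K^\hbar$, and suppose that $\bbS(a)(1)\in\QDM_G(X)$. By Cramer's rule, the product of $c_\lambda$ with any maximal minor lies in $R[\hbar]$. Hence $c_\lambda\in R[\hbar]$ and $a\in\AT^\hbar_\bN$. The map $a\mapsto\bbS(a)(1)$ is injective and $W$-equivariant, so $a$ is $W$-invariant. Thus $a\in\sA^\hbar_{G,\bN}$. The same argument applies at $\hbar=0$. The reverse inclusions are Theorem~\ref{t:ccl}.
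\end{proof}

\section{Flat endomorphisms}\label{s:flat}
Let $X$ satisfy the hypotheses of Theorem~\ref{T4}, and let $x$ be the fixed point in (c). We write $p^{(1)}_\chi$ and $p^{(2)}_\chi$ for the pullbacks of $p_\chi$ from the two flag varieties. Define
\[
J(\gamma)=(\MM^{-1}\gamma)|_x\in K^\hbar\Lq .
\]
The series $J(1)$ is supported in $\Eff$ and has constant term $1$. By Theorem~\ref{t:ccl}(1),
\begin{equation}\label{e:J}
J\circ\nabla_D=(\hbar\partial_D-D|_x)\circ J,\qquad J\circ\bbS_\lambda=q^{\beta_{\lambda,x}}\Delta_\lambda(T_xX)\,\Phi_\lambda\circ J .
\end{equation}
Theorem~\ref{T4} rests on two lemmas, which are proved at the end of this section.

\begin{lem}\label{l:inj}
$J$ is injective on $K^\hbar\otimes_{R[\hbar]}H^\bullet_T(X)[\hbar][[q]]$.
\end{lem}

\begin{lem}\label{l:match}
For each $\phi\in\sE(X)$ there is a unique $a\in\DD$ with $J\circ\phi=J\circ\bbS(a)$ on $\QDM_G(X)$.
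\end{lem}

\begin{proof}[Proof of Theorem~\ref{T4}]
Take $a$ as in Lemma~\ref{l:match}. Since $\DD=K^\hbar\cdot\sA^\hbar_{G,\bN}$, the operator $\bbS(a)$ maps $\QDM_G(X)$ into the space of Lemma~\ref{l:inj}. Hence $\phi=\bbS(a)$ on $\QDM_G(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The variety $X_{G,\bN}$ satisfies (a) and (c) by Section~\ref{ss:X}, and (b) by Proposition~\ref{p:irr}. So each $\phi\in\sE(X_{G,\bN})$ equals $\bbS(a)$ for a unique $a\in\DD$. As $\bbS(a)(1)=\phi(1)\in\QDM_G(X_{G,\bN})$, Theorem~\ref{t:reg} gives $a\in\sA^\hbar_{G,\bN}$.

In big quantum cohomology, $\phi$ is a series in bulk variables $\tau^k$, dual to a $\C$-basis $\{\gamma_k\}$ of $H^\bullet_G(X)$. It is also required to commute with $\hbar\partial_{\tau^k}-\gamma_k\star_\tau$. The equations $\hbar\partial_{\tau^k}\phi=[\gamma_k\star_\tau,\phi]$ determine $\phi$ from $\phi|_{\tau=0}$, order by order. So the big commutant embeds in $\sE(X)$. By \cite[Theorem 1]{CCL}, it contains the big shift operators of all elements of $\sA^\hbar_{G,\bN}$. The big statement therefore follows from the small one.
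\end{proof}

\begin{rem}[Flavour symmetries]
Let $1\to G\to\widehat G\to T_\xi\to1$ be a flavour symmetry. The deformed algebra $\sA^{\hbar,\xi}_{G,\bN}$ is the part of $\sA^\hbar_{\widehat G,\bN}$ supported on coweights of $G$. This is the centralizer of $H^\bullet_{T_\xi}(\mathrm{pt})$. Theorem~\ref{T1} for $\widehat G$ identifies it with the algebra of $H^\bullet_{T_\xi}(\mathrm{pt})$-linear flat endomorphisms of $\QDM_{\widehat G}(X_{\widehat G,\bN})$.
\end{rem}

\begin{proof}[Proof of Lemma~\ref{l:inj}]
Let $\mathcal K$ be the kernel of $J$ on $H^\bullet_T(X)[\hbar][[q]]$. It is an $R[\hbar][[q]]$-submodule, stable under $\nabla$. Suppose that $0\neq\gamma\in\mathcal K$. After dividing by a power of $\hbar$, we may assume that the image $\bar\gamma$ of $\gamma$ in $QH^\bullet_T(X)$ is nonzero.

By (a), $H^\bullet_T(X)$ has an $R$-basis of monomials $D_1\cdots D_k$ with $D_j\in H^2_G(X)$. The corresponding quantum monomials form an $R[[q]]$-basis of $QH^\bullet_T(X)$. The elements $\nabla_{D_1}\cdots\nabla_{D_k}\gamma$ of $\mathcal K$ reduce modulo $\hbar$ to $\pm D_1\star\dots\star D_k\star\bar\gamma$. By (b), these reductions are linearly independent over $R[[q]]$.

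So the square matrix expressing these elements of $\mathcal K$ in the basis has a nonzero determinant $f\in R[\hbar][[q]]$. By Cramer's rule, $f\cdot1\in\mathcal K$. This is impossible, because $fJ(1)\neq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:match}]
Let $\phi$ be supported in $\Xi+\Eff$, with $\Xi$ finite, and put
\[
\Sigma=\{\lambda\in\Lambda:\beta_{\lambda,x}\in\Xi+\Eff\}.
\]
For dominant $\chi$, the nef classes $-p^{(1)}_\chi$ and $-p^{(2)}_\chi$ are bounded below on $\Xi+\Eff$. Their values on $\beta_{\lambda,x}$ are $\langle\chi,\lambda\rangle$ and $\langle w_0\chi,\lambda\rangle$. As $-w_0$ permutes the dominant characters, each $\langle\chi,\lambda\rangle$ is bounded on both sides for $\lambda\in\Sigma$. So $\Sigma$ is finite. We also see that $\lambda\mapsto\beta_{\lambda,x}$ is injective.

Fix an ample class $\omega$. By \eqref{e:J}, $J(\bbS_\lambda(1))$ is a nonzero multiple of $q^{\beta_{\lambda,x}}$ plus terms of larger $\omega$-degree. This triangularity gives uniqueness. It also lets us choose $a=\sum_{\lambda\in\Sigma}a_\lambda t^\lambda$ so that
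\[
\psi=J\circ(\phi-\bbS(a))=\sum_\beta q^\beta\psi_\beta
\]
satisfies $\psi_{\beta_{\lambda,x}}(1)=0$ for all $\lambda\in\Sigma$. Here the $\psi_\beta\colon H^\bullet_G(X)[\hbar]\to K^\hbar$ are $\C[\hbar]$-linear, and $\psi$ is supported in $\Xi+\Eff$.

Suppose that $\psi\neq0$, and take $\beta$ of least $\omega$-degree with $\psi_\beta\neq0$. The coefficient of $q^\beta$ in $\psi\circ\nabla_D=(\hbar\partial_D-D|_x)\circ\psi$ gives
\[
\psi_\beta(D\cup\gamma)=\bigl(D|_x-\hbar\langle D,\beta\rangle\bigr)\psi_\beta(\gamma).
\]
For $x'\in X^T$, let $\iota_{x'}\colon\lt\to L_X\otimes\C$ be dual to restriction to $x'$. Only finitely many such maps occur, and $\beta_{\lambda,x}=-\iota_x(\lambda)$. Regard $P\in\Sym H^2_G(X)$ both as a class on $X$ and as a polynomial on $L_X\otimes\C$. Then
\begin{equation}\label{e:char}
\psi_\beta(P)=P\bigl(\iota_x(\xi)-\hbar\beta\bigr)\,\psi_\beta(1)
\end{equation}
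as rational functions of $(\xi,\hbar)\in\lt\times\C$. By (a), it follows that $\psi_\beta(1)\neq0$.

If $P$ vanishes on every $\iota_{x'}(\lt)$, its class is nilpotent on $X^T$, and hence on $X$. Applying \eqref{e:char} to a power of $P$ shows that $P$ vanishes on $\iota_x(\lt)+\C\beta$. So this linear space is contained in some $\iota_{x'}(\lt)$, and its dimension is at most $\dim\lt$. Since $\iota_x$ is injective, $\beta=-\iota_x(\lambda)$ for some $\lambda\in\lt$. The numbers $\langle\chi,\lambda\rangle=-\langle p^{(1)}_\chi,\beta\rangle$ are integers, so $\lambda\in\Lambda$. Thus $\beta=\beta_{\lambda,x}$ with $\lambda\in\Sigma$, and $\psi_\beta(1)=0$ by the choice of $a$. This is a contradiction.
\end{proof}

\section{The classical limit}\label{s:classical}
Let $X=X_{G,\bN}$. Let $\sD=\Sym(H^2_G(X))[\hbar][[q]]$, with the product $Dq^\beta=q^\beta(D-\hbar\langle D,\beta\rangle)$. It acts on $\QDM_G(X)$ by $D\mapsto-\nabla_D$. The quotient $\sP=\sD/\hbar\sD$ carries the bracket $\{f,f'\}=\hbar^{-1}(f'f-ff')\bmod\hbar$, for which $\{D,q^\beta\}=\langle D,\beta\rangle q^\beta$.

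By (a) and successive approximation in $q$, the map $\sD\to\QDM_G(X)$, $f\mapsto f\cdot1$, is surjective. Let $\sI^\hbar$ be its kernel. Since $\QDM_G(X)$ has no $\hbar$-torsion, the image $\sI$ of $\sI^\hbar$ in $\sP$ is closed under the bracket, and $\sP/\sI=QH^\bullet_G(X)$. Each $f\in\sI$ thus induces a derivation $\xi_f=\{f,-\}$ of $QH^\bullet_G(X)$. We call an element \emph{invariant} if it is killed by every $\xi_f$.

\begin{thm}[= Theorem~\ref{T2}]
$\Psi$ is a Poisson isomorphism from $\sA_{G,\bN}$ onto the invariants in $QH^\bullet_G(X)$.
\end{thm}

\begin{proof}
For $a\in\sA^\hbar_{G,\bN}$, choose $u_a\in\sD$ with $\bbS(a)(1)=u_a\cdot1$. If $f\in\sI^\hbar$, then $fu_a\cdot1=\bbS(a)(f\cdot1)=0$. So $\hbar^{-1}[u_a,f]\in\sI^\hbar$, and $\Psi(a)$ is invariant. Similarly $\bbS(ab)(1)=u_bu_a\cdot1$, so $\Psi$ preserves brackets. It is injective by Theorem~\ref{t:reg}. It remains to prove surjectivity.

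The $\xi_f$ kill $R^W\subset\Psi(\sA_{G,\bN})$. They therefore extend, termwise and $K$-linearly, to derivations of $\widehat Q$. The extensions kill every $\Psi(t^\lambda)$. They also kill the idempotent $e$ of Section~\ref{s:irr}.

Let $f_0\in\sP$ be homogeneous, of base degree zero, and suppose that its image in $QH^\bullet_G(X)$ has only terms of positive base degree. Subtracting a lift of that image gives $f\in\sI$ whose part of lowest base degree is $f_0$. Then $\xi_f$ preserves the filtration of $e\star\widehat Q$. On the associated graded ring it induces a $K$-linear derivation, which is given by $\{f_0,-\}$ on the generators $h_i$, $z_i$ and $q^\beta$. This derivation kills the initial term of every invariant. We use two kinds of $f_0$.
\begin{enumerate}
\item[(i)] Take $f_0=P(p^{(1)})-P(p^{(2)})$ with $P\in R^W$ homogeneous. The induced derivation is $\FF$-linear, and multiplies $q_1^{\mu_1}q_2^{\mu_2}$ by the derivative of $P$ in the direction $w_0\mu_2-\mu_1$. These derivatives vanish for all $P$ only if $\mu_2=w_0\mu_1$, because $\lt\to\lt/W$ is generically \'etale.
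\item[(ii)] Take for $f_0$ the relations \eqref{e:Y} of $X_i$, with $v_j=p^{(i)}_{\nu_j}$. The induced derivations preserve each line $\FF\,q_1^{\mu_1}q_2^{\mu_2}$. On $\FF$ they are $-y_ih_i\,\partial/\partial h_i$ and $y_i'\,\partial/\partial z_i$.
\end{enumerate}

By Lemma~\ref{l:initial}(1), the element $m_\lambda=\ini(e\star\Psi(t^\lambda))$ lies in $\FF^\times q_1^\lambda q_2^{w_0\lambda}$. By (i), the initial term of a nonzero invariant in $e\star\widehat Q$ is a finite sum $\sum a_\lambda m_\lambda$ with $a_\lambda\in\FF$. The derivations in (ii) kill this sum and each $m_\lambda$, so $a_\lambda\in K$. Every $m_\lambda$ has base degree $\langle2\rho,\lambda+w_0\lambda\rangle=0$. Hence every nonzero invariant in $e\star\widehat Q$ starts in base degree zero.

Now let $\gamma\in QH^\bullet_G(X)$ be a nonzero invariant. By Proposition~\ref{p:irr}, $e\star\gamma\neq0$. Write $\ini(e\star\gamma)=\sum a_\lambda m_\lambda$ and put $a=\sum a_\lambda t^\lambda$. Then $e\star(\gamma-\Psi(a))$ is an invariant with only terms of positive base degree, so it vanishes. Proposition~\ref{p:irr} gives $\gamma=\Psi(a)$, and Theorem~\ref{t:reg} gives $a\in\sA_{G,\bN}$.
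\end{proof}

\section{Examples}\label{s:examples}

\begin{exmp}[The varieties $G/B$, $\bN$ and $G/B\times\bN$ do not suffice]
Let $G=\C^\times$, with standard character $\chi$, and let $\bN=\C_\chi\oplus\C_{-\chi}$. Then $G/B$ is a point. On $X=\bN$ we have $\MM=\mathrm{id}$ and
\[
\Delta_2(\bN)=\frac{\chi(\chi+\hbar)}{(\chi+\hbar)(\chi+2\hbar)}=\frac{\chi}{\chi+2\hbar}.
\]
So $(\chi+2\hbar)t^2$ acts regularly on both the point and $\bN$. It does not belong to $\sA^\hbar_{G,\bN}$, because $\eu_2(\bN)$ has degree two.
\end{exmp}

\begin{exmp}[Hypothesis (c) is needed]
Let $G$ be non-abelian and $X=G/B$. Then (a) holds, and (b) holds by Lemma~\ref{l:irr} with $V=0$. As $H^\bullet_G(X)=\Sym H^2_G(X)$, the module $\QDM_G(X)$ is free of rank one over the algebra $\sD$ defined as in Section~\ref{s:classical}. For effective $\beta\neq0$, right multiplication by $q^\beta$ is therefore a flat endomorphism taking $1$ to $q^\beta$.

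It is not a shift operator. Indeed, for $a=\sum a_\lambda t^\lambda\neq0$, formula \eqref{e:S} shows that $\bbS(a)(1)$ has a nonzero term of base degree $-\max\{\ell(\lambda):a_\lambda\neq0\}\leq0$.
\end{exmp}

\begin{exmp}[Hypothesis (b) is needed]
Let $G$ be non-abelian, $\bN=\mathfrak g^*$, and $X=T^*(G/B)\times G/B$. This is the construction of Section~\ref{ss:X} with the blow-up left out. It satisfies (a) and (c).

The torus $T$ preserves the holomorphic symplectic form of $T^*(G/B)$, so the $T$-equivariant Gromov--Witten invariants of $T^*(G/B)$ in nonzero degree vanish (see \cite{BMO}). Hence cup product with $D=p^{(1)}_{2\rho}$ commutes with $\nabla$ and with $\MM$. Suppose it were equal to $\bbS(a)$. Then $(\MM^{-1}\bbS(a-D|_{x'})(1))|_{x'}=0$ at each fixed point $x'$. The classes $\beta_{\lambda,x'}$ are distinct, so \eqref{e:S} would give $a=D|_{x'}$ for every $x'$. This is absurd, since $D|_{x'}$ depends on $x'$.
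\end{exmp}

\end{document}
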